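\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,lmodern,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\AdS}{\mathrm{AdS}^{3}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\HH}{\mathbb{H}^{2}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Spec}{\mathrm{Spec}_{d}}

\title{A short construction of non-sharp discontinuous groups
for the anti-de Sitter space with large or small counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kannaka [Selecta Math.\ 2024] proved that the orbit counting of a
discontinuous group for $\AdS$ can exceed any prescribed function.
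He also found non-sharp discontinuous groups with at most exponential
counting and with infinitely many $L^{2}$-eigenvalues of the Laplacian.
We give a short, self-contained proof of these theorems.
To every sequence $w$ of positive numbers tending to infinity we attach a
non-sharp discontinuous group $\Gamma(w)$, by inserting strips into a Schottky
group whose generators have concurrent axes.
The group is controlled by one inequality, which is proved by changing the
letters of a word one at a time.
A slowly growing $w$ gives large counting. A linearly growing $w$ gives
exponential counting and the eigenvalues.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The groups \texorpdfstring{$\Gamma(w)$}{Gamma(w)} and their counting}

The purpose of this note is to simplify the proofs of the main theorems of
Kannaka \cite{Kan24} on orbits of infinitely generated groups in the
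$3$-dimensional anti-de Sitter space.

We identify $X=\AdS$ with $\SL$, endowed with the Lorentzian metric induced by
the quadratic form $-\det$ on $2\times2$ matrices.
The group $G=\SL\times\SL$ acts isometrically by
$(\alpha,\beta)x=\alpha x\beta^{-1}$.
A discrete subgroup $\Gamma\subset G$ is a \emph{discontinuous group} for $X$
if its action is free and properly discontinuous.
Let $d$ be the hyperbolic distance on the upper half-plane $\HH$.
The \emph{pseudo-distance}, the \emph{pseudo-balls} and the \emph{counting} are
\begin{gather*}
\|x\|:=d(\ii,x\ii),\qquad B(R):=\{x\in X\mid \|x\|\leq R\},\\
N_{\Gamma}(x,R):=\#(\Gamma x\cap B(R)).
\end{gather*}
The group $\Gamma$ is \emph{sharp} if there are $\kappa>0$ and $C\geq0$ such that
\begin{equation}\label{eq:sharp}
\bigl|\|\alpha\|-\|\beta\|\bigr|\geq\kappa(\|\alpha\|+\|\beta\|)-C
\quad\text{for all }(\alpha,\beta)\in\Gamma.
\end{equation}
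Up to renaming the constants, this is \cite[Def.\ 4.2]{KK16}.

For sharp groups, Kassel--Kobayashi \cite[Lem.\ 4.6]{KK16} bounded the counting
by $Ae^{aR}$, uniformly in $x$.
Finitely generated discontinuous groups for $\AdS$ are sharp
(Kassel \cite{Kas09}, Gu\'eritaud--Kassel \cite{GK17}), but an infinitely
generated one need not be \cite[Sect.\ 10.1]{GK17}.
Kannaka showed that without sharpness the exponential bound may either survive
or fail to an arbitrary extent. We prove his results in the following form.

\begin{thm}[{cf.\ \cite[Thm.\ 1.1]{Kan24}}]\label{thm:small}
For every $a>0$ there is a non-sharp discontinuous group $\Gamma$ for $\AdS$
with $N_{\Gamma}(x,R)\leq e^{aR}$ for all $x\in\AdS$ and all $R>0$.
\end{thm}

\begin{thm}[{\cite[Thm.\ 1.2]{Kan24}}]\label{thm:large}
Given a point $x\in\AdS$ and an increasing function
$f\colon\mathbb{R}\to\mathbb{R}_{>0}$, there is a non-sharp discontinuous group
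$\Gamma$ for $\AdS$ such that
\[
\lim_{R\to\infty}\frac{N_{\Gamma}(x,R)}{f(R)}=\infty.
\]
\end{thm}

As in \cite{GK17,Kan24}, our groups are images of a free group under a pair
$(j,\rho)$ of Schottky representations, and the task is to bound
$\|j(\gamma)\|-\|\rho(\gamma)\|$ from below by a sum over the letters of $\gamma$.
In \cite[Sect.\ 3.2]{Kan24} this is done by approximating each of the two terms
through the real and imaginary parts of orbit points.
That requires a quantitative separation of the Schottky half-discs and the
control of several error terms. For Theorem \ref{thm:large}, the half-discs must
then be fitted to a smooth convex majorant of $f$ \cite[Sect.\ 4]{Kan24}.
Two changes remove these steps.
\begin{itemize}
\item
We estimate neither term. We pass from $j(\gamma)$ to $\rho(\gamma)$ one letter
at a time, and each step lowers the pseudo-distance by a definite amount
(Proposition \ref{prop:key}). The half-discs need only be disjoint.
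\item
We let the axes of all the generators pass through $\ii$. Then the $k$-th
generator moves the base point of $X$ to pseudo-distance exactly $w_{k}+2$,
where $w_{k}$ is a parameter that we may choose freely.
\end{itemize}

Geometrically, $j$ is a \emph{strip deformation} of $\rho$.
This operation is due to Thurston \cite{Thu86}.
Papadopoulos--Th\'eret \cite{PT10} showed that each crossing of a strip changes
lengths by a definite amount, and Lemma \ref{lem:push} is an elementary estimate
of the same kind.
Danciger--Gu\'eritaud--Kassel \cite{DGK16} used strip deformations to describe
proper actions of finitely generated free groups on $\AdS$.
We do not rely on the results of these papers.
From \cite{Kan24} we keep two counting ideas: the generators alone give the
lower bound, and coding words by strings of digits gives the upper bound.

\subsection{Eigenvalues of the Laplacian on
\texorpdfstring{$\Gamma(w)\backslash\AdS$}{the quotient}}

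For a discontinuous group $\Gamma$, the quotient $X_{\Gamma}:=\Gamma\backslash X$
is a Lorentzian manifold with Laplacian
$\square_{X_{\Gamma}}=\operatorname{div}\operatorname{grad}$.
Its \emph{discrete spectrum} $\Spec(\square_{X_{\Gamma}})$ is the set of
$\lambda\in\mathbb{C}$ for which $\square_{X_{\Gamma}}\Phi=\lambda\Phi$ has a
nonzero weak solution $\Phi\in L^{2}(X_{\Gamma})$.
Kassel--Kobayashi \cite{KK16} proved that it contains $4m(m-1)$ for all large
integers $m$ when $\Gamma$ is sharp, and Kannaka obtained the same conclusion
for some non-sharp groups.

\begin{thm}[{cf.\ \cite[Thm.\ 1.5]{Kan24}}]\label{thm:spec}
The group in Theorem \ref{thm:small} can be chosen so that
\[
\Spec(\square_{X_{\Gamma}})\supset\{4m(m-1)\mid m=1,2,3,\ldots\}.
\]
\end{thm}

The eigenfunctions are the Poincar\'e series of \cite{KK16}.
For our groups, their convergence and non-vanishing follow directly from
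Proposition \ref{prop:key}, so we include the proof.

\subsection{Plan of the paper}

Section \ref{sec:prelim} contains two elementary inequalities.
Section \ref{sec:groups} defines $\Gamma(w)$ and shows that it is a non-sharp
discontinuous group.
Theorem \ref{thm:large} is proved in Section \ref{sec:large}, and Theorems
\ref{thm:small} and \ref{thm:spec} in Section \ref{sec:small}.
The appendix, which is not needed for these theorems, applies the same argument
to the original groups of \cite{Kan24}.

\section{Preliminaries on \texorpdfstring{$\AdS$ and $\HH$}{AdS3 and H2}}
\label{sec:prelim}

\subsection{The pseudo-distance}

Let $o\in X$ be the identity matrix.
We have $2\cosh\|x\|=\operatorname{Tr}({}^{t}xx)$, so the pseudo-balls are
compact, and every compact subset of $X$ lies in one of them.
The Lorentzian volume is a Haar measure on $\SL$. Hence
$\operatorname{vol}B(R)$ is proportional to the area of a hyperbolic disc of
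radius $R$, and
\begin{equation}\label{eq:volume}
\int_{X}e^{-s\|x\|}\,dx<\infty\quad\text{for }s>1.
\end{equation}
Since $\SL$ acts on $\HH$ by isometries, $\|x^{-1}\|=\|x\|$ and
$\|xy\|\leq\|x\|+\|y\|$.
Applying this to $\alpha=(\alpha x\beta^{-1})\beta x^{-1}$ gives
\begin{equation}\label{eq:triangle}
\|x\|+\|(\alpha,\beta)x\|\geq\|\alpha\|-\|\beta\|
\quad\text{for }(\alpha,\beta)\in G\text{ and }x\in X.
\end{equation}
This well-known inequality (see \cite[Lem.\ 5.5]{Kan24}) underlies the easy
direction of the properness criterion of Benoist \cite{Ben96} and Kobayashi
\cite{Kob96}, and it is all that we need of that criterion.

\subsection{Pushing a half-plane}

\begin{defi}
Let $H\subset\HH$ be a closed hyperbolic half-plane and let $s>0$.
An element $T\in\SL$ is a \emph{push of $H$ of length $s$} if it acts as the
translation of length $s$ along some geodesic orthogonal to $\partial H$, in the
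direction pointing into $H$.
\end{defi}

After an isometric change of coordinates, $H=\{|z|\geq1\}$ and $Tz=e^{s}z$.
In particular $TH\subset H$.

\begin{lem}\label{lem:push}
Let $T$ be a push of $H$ of length $s\geq2$. If $p\in\HH\smallsetminus H$ and
$q\in H$, then
\[
d(p,Tq)\geq d(p,q)+s-2.
\]
\end{lem}

\begin{proof}
In the coordinates above we have $|p|\leq|q|$.
Adding the standard formulas for $\sinh(d/2)$ and $\cosh(d/2)$
\cite[Thm.\ 7.2.1]{Bea83} gives
\[
e^{d(p,q)/2}=\frac{|p-q|+|p-\bar q|}
{2\sqrt{\operatorname{Im}p\,\operatorname{Im}q}}.
\]
The numerator is at most $4|q|$.
When $q$ is replaced by $e^{s}q$, the numerator becomes at least
$2(e^{s}-1)|q|$, and the denominator is multiplied by $e^{s/2}$. Therefore
\[
e^{(d(p,Tq)-d(p,q))/2}\geq\frac{1-e^{-s}}{2}\,e^{s/2}\geq e^{s/2-1},
\]
because $(1-e^{-2})/2>e^{-1}$.
\end{proof}

\section{The discontinuous groups \texorpdfstring{$\Gamma(w)$}{Gamma(w)}}
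\label{sec:groups}

Throughout this section, $w=(w_{k})_{k\geq1}$ is a sequence of positive numbers
tending to infinity.

\subsection{Construction of \texorpdfstring{$\Gamma(w)$}{Gamma(w)}}

\begin{defi}\label{def:system}
A \emph{strip system of weight $w$} consists of closed half-planes
$H_{k}\subset\HH$ and elements $\alpha_{k},\beta_{k}\in\SL$, indexed by
$k\in\mathbb{Z}\smallsetminus\{0\}$, such that $\alpha_{-k}=\alpha_{k}^{-1}$,
$\beta_{-k}=\beta_{k}^{-1}$, and
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item\label{S1} the $H_{k}$ are pairwise disjoint and do not contain $\ii$;
\item\label{S2} $\beta_{k}(\HH\smallsetminus H_{-k})\subset H_{k}$ for every $k$;
\item\label{S3} $\alpha_{k}\beta_{k}^{-1}$ is a push of $H_{k}$ of length
$w_{|k|}+2$ for every $k$.
\end{enumerate}
The \emph{group of the system} is the subgroup of $G$ generated by the pairs
$(\alpha_{k},\beta_{k})$.
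\end{defi}

Such a system exists for every $w$.
View $\HH$ as a disc centered at $\ii$.
In an open half of the boundary circle, choose pairwise disjoint nondegenerate
closed arcs $J_{1},J_{2},\ldots$, and let $J_{-k}$ be the arc antipodal to $J_{k}$.
Let $H_{k}$ be the closed half-plane with ideal boundary $J_{k}$.
Then \ref{S1} holds.
The distance $t_{k}=t_{-k}$ between $H_{-k}$ and $H_{k}$ tends to infinity as
$J_{k}$ shrinks, so we may arrange that
\begin{equation}\label{eq:far}
t_{k}\geq k(w_{k}+2)\quad\text{for }k\geq1.
\end{equation}

Let $h_{k}(t)$ be the one-parameter subgroup of $\SL$ that translates at unit
speed along the diameter running from the midpoint of $J_{-k}$ to the midpoint
of $J_{k}$. Thus $h_{-k}(t)=h_{k}(-t)$. Put
\[
\alpha_{k}:=h_{k}(t_{k}+w_{|k|}+2),\qquad \beta_{k}:=h_{k}(t_{k}).
\]
After a rotation about $\ii$ we have $h_{k}(t)z=e^{t}z$,
$H_{k}=\{|z|\geq e^{t_{k}/2}\}$ and $H_{-k}=\{|z|\leq e^{-t_{k}/2}\}$ in the upper
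half-plane. This shows \ref{S2} and \ref{S3}, and also that for $k\geq1$
\begin{equation}\label{eq:generators}
\|\alpha_{k}\|=t_{k}+w_{k}+2,\qquad \|\beta_{k}\|=t_{k},\qquad
\|\alpha_{k}\beta_{k}^{-1}\|=w_{k}+2.
\end{equation}
We write $\Gamma(w)$ for the group of this system.

\subsection{The key inequality}

\begin{nota}
Let $F$ be the free group on $\gamma_{1},\gamma_{2},\ldots$, and set
$\gamma_{-k}:=\gamma_{k}^{-1}$.
A strip system defines homomorphisms $j,\rho\colon F\to\SL$ by
$j(\gamma_{k})=\alpha_{k}$ and $\rho(\gamma_{k})=\beta_{k}$, and $F$ acts on $X$
through $(j,\rho)$.
If $\gamma=\gamma_{k_{1}}\cdots\gamma_{k_{\ell}}$ is reduced, that is,
$k_{i+1}\neq-k_{i}$ for all $i$, we put
\[
W(\gamma):=w_{|k_{1}|}+\cdots+w_{|k_{\ell}|}.
\]
\end{nota}

\begin{prop}\label{prop:key}
For any strip system of weight $w$, any $\gamma\in F$ and any $x\in X$,
\[
\|x\|+\|\gamma x\|\geq\|j(\gamma)\|-\|\rho(\gamma)\|\geq W(\gamma).
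\]
\end{prop}

\begin{proof}
The first inequality is \eqref{eq:triangle}. We prove the second.

By \ref{S2} and \ref{S3}, both $\alpha_{k}$ and $\beta_{k}$ map
$\HH\smallsetminus H_{-k}$ into $H_{k}$.
Using \ref{S1} and induction on the length, we obtain the usual ping-pong
property: if a reduced word begins with $\gamma_{k}$, then its images under $j$
and $\rho$ send $\ii$ into $H_{k}$.

Let $\gamma=\gamma_{k_{1}}\cdots\gamma_{k_{\ell}}$ be reduced.
For $0\leq i\leq\ell$, set
\[
p_{i}:=\beta_{-k_{i}}\cdots\beta_{-k_{1}}\ii,\qquad
q_{i}:=\alpha_{k_{i+1}}\cdots\alpha_{k_{\ell}}\ii,
\]
so that $d(p_{0},q_{0})=\|j(\gamma)\|$ and $d(p_{\ell},q_{\ell})=\|\rho(\gamma)\|$.

Fix $i\in\{1,\ldots,\ell\}$ and write $k=k_{i}$.
The point $p_{i-1}$ equals $\ii$ or lies in $H_{-k_{i-1}}$, so
$p_{i-1}\notin H_{k}$.
The point $q_{i}$ equals $\ii$ or lies in $H_{k_{i+1}}$, so $q_{i}\notin H_{-k}$,
and hence $\beta_{k}q_{i}\in H_{k}$.
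The push $\alpha_{k}\beta_{k}^{-1}$ sends $\beta_{k}q_{i}$ to $q_{i-1}$, and
$p_{i-1}=\beta_{k}p_{i}$. Lemma \ref{lem:push} therefore gives
\[
d(p_{i-1},q_{i-1})\geq d(\beta_{k}p_{i},\beta_{k}q_{i})+w_{|k|}
=d(p_{i},q_{i})+w_{|k_{i}|}.
\]
Summing over $i$ completes the proof.
\end{proof}

\subsection{Proper discontinuity and failure of sharpness}

\begin{prop}\label{prop:proper}
For any strip system of weight $w$, the map $(j,\rho)$ is injective, and the
group of the system is a discontinuous group for $X$.
The group $\Gamma(w)$ is not sharp.
\end{prop}

\begin{proof}
The $w_{k}$ are positive and tend to infinity. So a bound on $W(\gamma)$ bounds
both the length of $\gamma$ and the indices of its letters, and it leaves only
finitely many $\gamma$.
By Proposition \ref{prop:key} we have $\|j(\gamma)\|\geq W(\gamma)$, which is
positive for $\gamma\neq e$. Hence $(j,\rho)$ is injective with discrete image.
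By the same proposition, $\gamma B(R)\cap B(R)\neq\emptyset$ forces
$W(\gamma)\leq2R$, so the action is properly discontinuous.
Its stabilizers are finite subgroups of a free group, so they are trivial.

By \eqref{eq:far} and \eqref{eq:generators}, the inequality \eqref{eq:sharp} for
the $k$-th generator of $\Gamma(w)$ would give $(2\kappa k-1)(w_{k}+2)\leq C$.
This is false for large $k$.
\end{proof}

\section{Groups with large counting}\label{sec:large}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $w$ be the nondecreasing sequence of positive integers in which each
$n\geq1$ occurs exactly $\lceil nf(\|x\|+n+3)\rceil$ times.
Then $w_{k}\to\infty$.
Let $g:=(x,o)\in G$, so that $go=x$, and put $\Gamma:=g\Gamma(w)g^{-1}$.
Conjugation by $g$ changes $\|\alpha\|$ by at most $2\|x\|$ and does not change
$\|\beta\|$. Hence $\Gamma$ is a non-sharp discontinuous group by Proposition
\ref{prop:proper}.

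The points $g\gamma_{k}o=x\alpha_{k}\beta_{k}^{-1}$, $k\geq1$, belong to
$\Gamma x$. They are distinct because $F$ acts freely.
By \eqref{eq:generators}, the $k$-th point lies in $B(\|x\|+w_{k}+2)$.
Given $R\geq\|x\|+3$, let $n\geq1$ be the integer with
$\|x\|+n+2\leq R<\|x\|+n+3$. Then
\[
N_{\Gamma}(x,R)\geq\#\{k\geq1\mid w_{k}=n\}\geq nf(\|x\|+n+3)\geq nf(R),
\]
and $n\to\infty$ as $R\to\infty$.
\end{proof}

\begin{rem}
The dependence of $\Gamma$ on $x$ cannot be removed.
For any discontinuous group $\Gamma$, the integral of
$\sum_{\gamma\in\Gamma}e^{-2\|\gamma x\|}$ over $X_{\Gamma}$ is finite by
\eqref{eq:volume}. Thus $N_{\Gamma}(x,R)=O(e^{2R})$ for almost every $x$.
\end{rem}

\section{Groups with small counting and their spectrum}\label{sec:small}

\begin{thm}\label{thm:linear}
Let $c>0$, and let $\Gamma$ be the group of a strip system with $w_{k}\geq ck$
for all $k\geq1$. Then:
\begin{enumerate}[label=$(\arabic*)$]
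\item $N_{\Gamma}(x,R)\leq3^{2R/c}$ for all $x\in X$ and $R>0$;
\item $4m(m-1)\in\Spec(\square_{X_{\Gamma}})$ for every integer $m\geq1$ such
that $(\cosh\frac{c}{4})^{m}>36$.
\end{enumerate}
\end{thm}

We first deduce the remaining theorems of the introduction.

\begin{proof}[Proof of Theorems \ref{thm:small} and \ref{thm:spec}]
Take $c:=\max\{20,(2\log3)/a\}$ and $w_{k}:=ck$.
Then $3^{2R/c}\leq e^{aR}$ and $\cosh\frac{c}{4}\geq\cosh5>36$.
Apply Proposition \ref{prop:proper} and Theorem \ref{thm:linear} to $\Gamma(w)$.
\end{proof}

We identify $\Gamma$ with $F$. For a reduced word
$\gamma=\gamma_{k_{1}}\cdots\gamma_{k_{\ell}}$, put
$L(\gamma):=|k_{1}|+\cdots+|k_{\ell}|$. Proposition \ref{prop:key} gives
\begin{equation}\label{eq:linear}
\|x\|+\|\gamma x\|\geq cL(\gamma).
\end{equation}

\begin{lem}\label{lem:words}
For each integer $n\geq0$, at most $3^{n}$ elements $\gamma\in F$ satisfy
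$L(\gamma)\leq n$.
\end{lem}

\begin{proof}
Replace each letter $\gamma_{k}$ of the reduced word by the sign of $k$ followed
by $|k|-1$ zeros, and add zeros on the left until the length is $n$.
The resulting string in $\{+,-,0\}^{n}$ determines $\gamma$.
\end{proof}

Next we recall the eigenfunctions used in \cite[Sect.\ 9]{KK16}.
For a matrix $x=(x_{ij})$, let
$\psi(x):=\frac12(x_{11}+x_{22})+\frac{\ii}{2}(x_{21}-x_{12})$.

\begin{lem}\label{lem:eigen}
For an integer $m\geq1$, the function $\varphi:=\psi^{-2m}$ on $X$ satisfies
\[
\varphi(o)=1,\qquad
|\varphi(x)|=\Bigl(\cosh\frac{\|x\|}{2}\Bigr)^{-2m},\qquad
\square_{X}\varphi=4m(m-1)\varphi.
\]
\end{lem}

\begin{proof}
On $X$ we have
$4|\psi(x)|^{2}=\operatorname{Tr}({}^{t}xx)+2=4\cosh^{2}(\|x\|/2)$, and
$\psi(o)=1$.
There are linear coordinates on matrices in which $\psi=u_{1}+\ii u_{2}$ and
$\det=u_{1}^{2}+u_{2}^{2}-u_{3}^{2}-u_{4}^{2}$.
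So $\psi^{-2m}$ is annihilated by the Laplacian of the flat metric $-\det$ on
the cone $\{\det>0\}$.
With $r=\sqrt{\det}$, this Laplacian equals
$-\partial_{r}^{2}-3r^{-1}\partial_{r}+r^{-2}\square_{X}$.
Since $\psi^{-2m}$ is homogeneous of degree $-2m$, we get
$\square_{X}\varphi=(2m(2m+1)-6m)\varphi=4m(m-1)\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
(1) We may assume that $\Gamma x$ meets $B(R)$. Replacing $x$ by another point
of its orbit, we may then assume that $x\in B(R)$.
If $\gamma x\in B(R)$, then $L(\gamma)\leq2R/c$ by \eqref{eq:linear}, and Lemma
\ref{lem:words} applies.

(2) Put $\theta:=(\cosh\frac{c}{4})^{-m/2}<\frac16$. By Lemma \ref{lem:words},
\begin{equation}\label{eq:sum}
\sum_{\gamma\neq e}\theta^{L(\gamma)}\leq\sum_{n\geq1}(3\theta)^{n}<1.
\end{equation}
By \eqref{eq:linear}, one of $\|x\|$ and $\|\gamma x\|$ is at least
$cL(\gamma)/2$.
Since $\cosh(nt)\geq(\cosh t)^{n}$ for integers $n\geq0$, Lemma \ref{lem:eigen}
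gives
\begin{equation}\label{eq:decay}
|\varphi(x)\varphi(\gamma x)|\leq\theta^{4L(\gamma)}.
\end{equation}

Consider the Poincar\'e series $\Phi(x):=\sum_{\gamma\in\Gamma}\varphi(\gamma x)$.
As $\varphi$ is continuous and nowhere zero, \eqref{eq:sum} and \eqref{eq:decay}
show that the series converges absolutely and locally uniformly.
Thus $\Phi$ is a continuous function on $X_{\Gamma}$, and
$\square_{X_{\Gamma}}\Phi=4m(m-1)\Phi$ in the weak sense.
Taking $x=o$ in \eqref{eq:decay} gives $|\Phi(o)-1|<1$, so $\Phi\neq0$.
Finally, unfolding the integral and using \eqref{eq:decay}, we have
\begin{align*}
\int_{X_{\Gamma}}|\Phi|^{2}
&\leq\sum_{\gamma\in\Gamma}\int_{X}|\varphi(x)\varphi(\gamma x)|\,dx
\leq\sum_{\gamma\in\Gamma}\theta^{L(\gamma)}
\int_{X}|\varphi(x)\varphi(\gamma x)|^{3/4}\,dx\\
&\leq2\int_{X}|\varphi(x)|^{3/2}\,dx.
\end{align*}
The last step uses the Cauchy--Schwarz inequality, the invariance of $dx$, and
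\eqref{eq:sum}.
The last integral is finite by \eqref{eq:volume}, because
$|\varphi(x)|\leq4e^{-\|x\|}$.
\end{proof}

\appendix
\section{The groups \texorpdfstring{$\Gamma_{\nu}(a_{-},a_{+},r,R)$}{of Kannaka}}

Let $a_{-},a_{+},r,R$ be positive sequences.
The group $\Gamma_{\nu}=\Gamma_{\nu}(a_{-},a_{+},r,R)$ of \cite{Kan24} is
generated by the pairs $(\alpha_{k},\beta_{k})=(\tau_{k}(r(k)),\tau_{k}(R(k)))$
with $k\geq\nu$, where
\[
\tau_{k}(u):=\frac1u
\begin{pmatrix}a_{+}(k)&-a_{-}(k)a_{+}(k)-u^{2}\\1&-a_{-}(k)\end{pmatrix}
\colon z\longmapsto a_{+}(k)-\frac{u^{2}}{z-a_{-}(k)}.
\]
We assume that, for $k\geq\nu$, the half-discs
$D_{k}^{\pm}:=\{z\in\HH\mid|z-a_{\pm}(k)|\leq R(k)\}$ are pairwise disjoint, that
$a_{\pm}(k)>\max\{1,R(k)\}$, and that the numbers
\[
v_{k}:=2\log\frac{R(k)}{r(k)}-2
\]
are positive and tend to infinity.
These conditions hold under the hypotheses of \cite[Prop.\ 3.13]{Kan24}.
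We do not need the separation condition called Assumption 3 there.

\begin{prop}
Under these assumptions, the following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item $\Gamma_{\nu}$ is a discontinuous group for $X$.
\item Suppose that $A,a>0$ satisfy $\nu\geq1+(1-\log A)/a$ and
$R(k)/r(k)\geq Ae^{ak}$ for $k\geq\nu$.
Then $N_{\Gamma_{\nu}}(x,t)\leq3^{t/a}$ for all $x\in X$ and $t>0$, and
$4m(m-1)\in\Spec(\square_{X_{\Gamma_{\nu}}})$ for all large integers $m$.
\item $\Gamma_{\nu}$ is sharp if and only if
\[
\liminf_{k\to\infty}\frac{\log(R(k)/r(k))}{\log(a_{-}(k)a_{+}(k)/r(k))}>0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The half-discs do not contain $\ii$, and $\beta_{k}$ maps the complement of
$D_{k}^{-}$ into $D_{k}^{+}$.
The element $\alpha_{k}\beta_{k}^{-1}$ acts as the homothety with center
$a_{+}(k)$ and ratio $(r(k)/R(k))^{2}$, so it is a push of $D_{k}^{+}$ of length
$v_{k}+2$.
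Replacing $\alpha_{k},\beta_{k}$ by their inverses exchanges the roles of $a_{-}$
and $a_{+}$.
After a shift of indices, we thus have a strip system of weight
$w_{n}=v_{n+\nu-1}$, and (1) follows from Proposition \ref{prop:proper}.

In (2) we have $v_{k}\geq2(\log A+ak-1)\geq2a(k-\nu+1)$, so Theorem
\ref{thm:linear} applies with $c=2a$.

For (3), note that $\|g\|$ differs by a bounded amount from twice the logarithm
of the largest absolute value of an entry of $g\in\SL$. Hence
$\|\tau_{k}(u)\|=2\log(a_{-}(k)a_{+}(k)/u)+O(1)$ for $0<u\leq R(k)$.
It follows that $\|\alpha_{k}\|-\|\beta_{k}\|=v_{k}+O(1)$, and that the lower
limit in (3) equals $\liminf v_{k}/\|\alpha_{k}\|$.
If it is zero, the generators violate \eqref{eq:sharp}.
Otherwise $b:=\inf_{k\geq\nu}v_{k}/\|\alpha_{k}\|$ is positive.
Proposition \ref{prop:key} and the triangle inequality then give
$\|j(\gamma)\|-\|\rho(\gamma)\|\geq W(\gamma)\geq b\|j(\gamma)\|$, which implies
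\eqref{eq:sharp} with $\kappa=b/2$ and $C=0$.
\end{proof}

This recovers \cite[Thm.\ 5.1]{Kan24}, where the bound is $4^{t/a}$, and the
sharpness criterion in \cite[Prop.\ 3.16]{Kan24}.
We have not reproved the two-sided estimate of \cite[Prop.\ 3.8]{Kan24} or the
determination of the critical sharpness constant. Neither is needed for
Theorems \ref{thm:small}--\ref{thm:spec}.

\end{document}
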